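\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage{enumitem}
\usepackage{geometry}
\setlist[enumerate]{label=\textup{(\alph*)},topsep=3pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{When the vertical and the lateral extension\\ of an integral commute}
\author{Claude}
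\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Rooij and van Zuijlen introduced two extensions of an integral with values in a partially ordered vector space $E$ and gave a sufficient condition for them to commute. We give necessary and sufficient conditions: for arbitrary integrals, for integrals on Riesz spaces of functions, and for the integral of simple functions with values in a mediated Archimedean Riesz space. In the last case the condition is of nuclear type. We also show that, for a Fr\'echet lattice $E$ and a measure that is not purely atomic, extending the simple functions yields the Bochner integrable functions (up to null sets) if and only if $E$ is nuclear.

\bigskip\noindent
{\it Key words and phrases.} Riesz space, vertical extension, lateral extension, diagonal property, nuclear space, Bochner integral.
\end{abstract}

\section{Introduction}

The Lebesgue integral can be built from the simple functions by using only the ordering of $\R$. Van Rooij and van Zuijlen \cite{RZ} showed how to do this when $\R$ is replaced by a partially ordered vector space $E$. They enlarge the domain $\Gamma$ of an elementary integral in two ways: vertically, by squeezing a function between elements of $\Gamma$, and laterally, by cutting it into countably many pieces. Depending on the order of the two steps one obtains a space $\Gamma_{VL}$ or a space $\Gamma_{LV}$. By \cite[Theorem 5.12]{RZ} these spaces coincide if $E$ is mediated (a weak form of $\sigma$-Dedekind completeness) and has the following property.
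\begin{equation}\tag{$\Sigma$}\label{Sig}
\begin{aligned}
&\text{If $Y_1,Y_2,\ldots\subset E$ are nonempty and countable, each with infimum $0$,}\\
&\text{then $\textstyle\sum_n y_n$ exists for some choice of $y_n\in Y_n$.}
\end{aligned}
\end{equation}
For the space $S$ of real valued simple functions this leads to \cite[Theorem 7.1]{RZ}:
\begin{equation}\label{classical}
S_{VL}=S_{LV}=\mathcal L^1(\mu).
\end{equation}

Other order theoretic approaches to integration are found in Metzler \cite{Me}, \v Sipo\v s \cite{Si}, Jeurnink \cite{Je} and de Jeu and Jiang \cite{JJ}. The sequel \cite{RZ2} compares the integrals of \cite{RZ} with an extended Bochner integral. We know of no converse to the commutation theorem. The two examples with $\Gamma_{VL}\ne\Gamma_{LV}$ in \cite[\S5]{RZ} use spaces that are not mediated. In this paper we determine how far each of the equalities in \eqref{classical} reaches.

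In \S\ref{sec:general} we characterise the directed spaces $E$ for which the extensions commute for every $\Gamma$, and the Riesz spaces $E$ for which they commute for every Riesz space $\Gamma$. In both cases mediatedness is necessary. In the first, \eqref{Sig} has to be relaxed by allowing convex combinations. In the second it has to be restricted to decreasing sequences, which for Archimedean $E$ gives the classical diagonal property.

Our main result, Theorem \ref{thm:main}, is about the simple functions for one fixed measure that is not purely atomic. Here even the diagonal property is not necessary. Its place is taken by a condition (N), studied in \S\ref{sec:N}, which for countably generated sequence spaces is the Grothendieck--Pietsch criterion for nuclearity. Let $E$ be a mediated Archimedean Riesz space. In \S\ref{sec:simple} we prove that
\[
S_{VL}=S_{LV}\quad\Longleftrightarrow\quad E\text{ satisfies (N)}
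\]
whenever $E$ has a weak unit, is a Banach lattice, or is an ideal of measurable functions on a $\sigma$-finite measure space. For a Banach lattice, (N) means that the norm is $\sigma$-order continuous. For general $E$ the characterisation has a second clause, and we show that this clause cannot be omitted.

In \S\ref{sec:bochner} we turn to the second equality in \eqref{classical}. Among the Fr\'echet lattices it holds, up to null sets, precisely for the nuclear ones.

\section{Some notation}

We put $\N=\{1,2,\dots\}$. The finitely supported sequences in $E$ form the space $c_{00}[E]$. For $a_n\in E^+$, the symbol $\sum_n a_n$ stands for the supremum of the partial sums, if it exists. In a Riesz space, $E_u$ is the ideal and $B_u$ the band generated by $u$. Numbers of statements in \cite{RZ} refer to the arXiv version.

\begin{observation}
Let $E$ and $F$ be partially ordered vector spaces. Let $\cI$ be a collection of subsets of a set $X$ that is closed under finite intersections. A \emph{partition} is a disjoint sequence in $\cI$ that covers $X$; one is assumed to exist. A linear subspace $\Gamma$ of $F^X$ is \emph{stable} if $f\1_A\in\Gamma$ for $f\in\Gamma$, $A\in\cI$. An \emph{elementary integral} is a linear order preserving map $\varphi:\Gamma\to E$ on a stable directed $\Gamma$ such that $\varphi(f)=\sum_n\varphi(f\1_{A_n})$ for all $f\in\Gamma^+$ and all partitions $(A_n)$.

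The \emph{vertical extension} $\Gamma_V$ consists of the $f\in F^X$ that admit countable $\Lambda,\Upsilon\subset\Gamma$ with $\Lambda\le f\le\Upsilon$ and $\sup\varphi(\Lambda)=\inf\varphi(\Upsilon)$. This common value is $\varphi_V(f)$. The \emph{lateral extension} $\Gamma_L$ is spanned by the $f\ge0$ that admit a partition $(A_n)$ such that all $f\1_{A_n}$ lie in $\Gamma$ and $\varphi_L(f):=\sum_n\varphi(f\1_{A_n})$ exists. These $f$ make up $\Gamma_L^+$, and every partition with $f\1_{A_n}\in\Gamma$ gives the same sum \cite[4.9, 4.13]{RZ}.

The space $\Gamma_{LV}=(\Gamma_L)_V$ is always defined, and $\Gamma_{VL}=(\Gamma_V)_L$ is defined if $\Gamma_V$ is stable. We say that \emph{the extensions commute} if $\Gamma_V$ is stable and $\Gamma_{VL}=\Gamma_{LV}$. Then also $\varphi_{VL}=\varphi_{LV}$ \cite[5.2]{RZ}.
\end{observation}

\begin{observation}\label{obs:facts}
$E$ is \emph{mediated} if for all nonempty countable $P,Q\subset E$ with $\inf(Q-P)=0$ there is an $h\in E$ with $P\le h\le Q$; necessarily $h=\sup P=\inf Q$. Examples are the $\sigma$-Dedekind complete Riesz spaces and the Banach lattices with $\sigma$-order continuous norm \cite[4.24]{RZ}. For mediated $E$ we need the following from \cite[4.23, 4.25, 5.5, 5.8]{RZ}.
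\begin{enumerate}
\item If $0\le a_n\le b_n$ and $\sum_n b_n$ exists, then so does $\sum_n a_n$.
\item $\Gamma_V$ is stable and $\Gamma_{LV}\subset\Gamma_{VL}$.
\item An $f\in\Gamma_{VL}^+$ lies in $\Gamma_{LV}$ if and only if it has a majorant in $\Gamma_L$.
\end{enumerate}
\end{observation}

\begin{observation}\label{obs:glue}
Thus, for mediated $E$, the extensions commute if and only if every $f\in\Gamma_{VL}^+$ has a majorant in $\Gamma_L$. As in \cite[5.10]{RZ}, we find majorants by gluing. Let $(A_n)$ be a partition with $f\1_{A_n}\in\Gamma_V$, and let $\tau_n\in\Gamma$ vanish off $A_n$ and majorise $f\1_{A_n}$. If
\[
\sum_n\big(\varphi(\tau_n)-\varphi_V(f\1_{A_n})\big)
\]
exists, then so does $\sum_n\varphi(\tau_n)$, and the function that equals $\tau_n$ on $A_n$ is a majorant of $f$ in $\Gamma_L$.
\end{observation}

\begin{observation}\label{obs:simple}
Let $(X,\cA,\mu)$ be a complete $\sigma$-finite measure space and $F=E$ an Archimedean Riesz space. Let $\cI$ consist of the sets of finite measure. The space $S$ of \emph{simple functions} is spanned by the functions $a\1_A$ with $a\in E$ and $A\in\cI$. It is a Riesz subspace of $E^X$, and $\varphi(a\1_A)=\mu(A)a$ defines an elementary integral on it. Every element of $S_L$ is constant on the members of some partition.
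\end{observation}

\section{Arbitrary elementary integrals}\label{sec:general}

\textbf{\emph{In this section $E$ is a directed partially ordered vector space.}}

We consider two weakenings of \eqref{Sig}.
\begin{equation}\tag{C}\label{C}
\begin{aligned}
&\text{If $Y_1,Y_2,\ldots\subset E$ are nonempty and countable, each with infimum $0$,}\\
&\text{then $\textstyle\sum_n y_n$ exists for some choice of $y_n\in\conv Y_n$.}
\end{aligned}
\end{equation}
\begin{equation}\tag{D}\label{D}
\text{If $y_{nk}\downarrow_k0$ for every $n$, then $\textstyle\sum_n y_{n,k(n)}$ exists for suitable $k(n)\in\N$.}
\end{equation}

\begin{lemma}\label{lem:adjoin}
For $n\in\N$ let $P_n,Q_n\subset E$ be nonempty with $P_n\le Q_n$.
\begin{enumerate}
\item $E$ is an ordered subspace of a partially ordered vector space $F$ with elements $z_n$ such that $P_n\le z_n\le Q_n$ and every $a\in E$ with $a\ge z_n$ majorises an element of $\conv Q_n$.
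\item Suppose $E$ is a Riesz space and each $Q_n$ is a decreasing sequence. Then we can arrange that $E$ is a Riesz subspace of a Riesz space $F$, and replace $\conv Q_n$ by $Q_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Adjoin linearly independent vectors $z_1,z_2,\dots$ to $E$. Let $W$ be the wedge of all finite sums
\[
c+\sum_n\big(s_n(q_n-z_n)+t_n(z_n-p_n)\big)
\]
with $c\in E^+$, $s_n,t_n\ge0$, $p_n\in\conv P_n$ and $q_n\in\conv Q_n$. If such a sum lies in $E$, then $s_n=t_n$ for all $n$, so it lies in $E^+$. If it equals $a-z_m$ with $a\in E$, then $s_m=t_m+1$ and $s_n=t_n$ for $n\ne m$, so $a\ge q_m$. Let $F$ be the quotient by $W\cap-W$, ordered by the image of $W$.

(b) Take $F=E^\N/c_{00}[E]$, embed $E$ by constant sequences, and let $z_n$ be the class of the sequence $Q_n$.
\end{proof}

\begin{theorem}\label{thm:general}\leavevmode
\begin{enumerate}
\item The extensions commute for every elementary integral with values in $E$ if and only if $E$ is mediated and satisfies \eqref{C}.
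\item Let $E$ be a Riesz space. The extensions commute for every elementary integral with values in $E$ for which $F$ is a Riesz space and $\Gamma$ a Riesz subspace of $F^X$ if and only if $E$ is mediated and satisfies \eqref{D}.
\end{enumerate}
\end{theorem}
\begin{proof}
``If'': Let $f\in\Gamma_{VL}^+$ and let $(A_n)$ be a partition with $f\1_{A_n}\in\Gamma_V$. Choose countable sets $\Upsilon_n\subset\Gamma$ of majorants of $f\1_{A_n}$, vanishing off $A_n$, such that $Y_n=\varphi(\Upsilon_n)-\varphi_V(f\1_{A_n})$ has infimum $0$. In case (a), \eqref{C} provides $\tau_n\in\conv\Upsilon_n$ as required in \ref{obs:glue}. In case (b) we may take each $\Upsilon_n$ to be a decreasing sequence and use \eqref{D}.

``Only if'': Take $X=\N$, let $\cI$ contain all subsets of $\N$, and put $\Gamma=c_{00}[E]\subset F^\N$ and $\varphi(f)=\sum_nf(n)$. The space $F$ will come from Lemma \ref{lem:adjoin}.

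Let $P,Q$ be nonempty and countable with $\inf(Q-P)=0$. In case (b), replace $Q=\{q_1,q_2,\dots\}$ by the sequence $q_1\wedge\dots\wedge q_k$. Choose $F$ and $z\in F$ with $P\le z\le Q$. For $p\in P$ and $q\in Q$,
\[
(p,-q,0,\dots)\le(z,-z,0,\dots)\le(q,-p,0,\dots),
\]
so $(z,-z,0,\dots)\in\Gamma_V$ (compare \cite[4.20]{RZ}). By stability $(z,0,0,\dots)\in\Gamma_V$, and its integral lies between $P$ and $Q$. Hence $E$ is mediated.

Now take $P_n=\{0\}$, and $Q_n=Y_n$ in case (a), $Q_n=(y_{nk})_k$ in case (b). Put $f=(z_1,z_2,\dots)$. Each $f\1_{\{n\}}$ lies in $\Gamma_V^+$ and has integral $0$. So $f\in\Gamma_{VL}=\Gamma_{LV}$, and $f\le\rho$ for some $\rho\in\Gamma_L$. Then $\sum_n\rho(n)$ exists in $E$, and $\rho(n)$ majorises an element of $\conv Q_n$ (of $Q_n$ in case (b)). Apply \ref{obs:facts}(a).
\end{proof}

\begin{observation}
An Archimedean Riesz space of dimension at least $2$ never satisfies \eqref{C}. Indeed, take $Y_n=\{a,b\}$ with $a,b>0$ and $a\wedge b=0$; for $s_n\in[0,1]$ one of the series $\sum s_n$ and $\sum(1-s_n)$ diverges. So the extensions can fail to commute for $E=\R^2$. The spaces listed in \cite[5.11]{RZ} satisfy \eqref{D} rather than \eqref{Sig}, and for them the conclusion of \cite[Theorem 5.12]{RZ} needs a hypothesis on $\Gamma$ such as the one in Theorem \ref{thm:general}(b).
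\end{observation}

\section{A condition of nuclear type}\label{sec:N}

\textbf{\emph{In this section $E$ is a mediated Archimedean Riesz space.}}

\begin{definition}
Let $p\in\{1,2\}$. We say that $E$ satisfies $(\mathrm N_p)$ if the following holds. Whenever $u\in E^+$ and $y_{nj}\in B_u$ are such that $\inf_jy_{nj}=0$ for every $n$, there exist $v\in E^+$ and numbers $t_{nj}>0$ with
\begin{equation}\label{N}
\sum_jt_{nj}^{-p}<\infty,\qquad\inf_j\,(y_{nj}+t_{nj}u)\le v\qquad(n\in\N).
\end{equation}
The infimum is taken in the Dedekind completion of $E$. Equivalently, for each $n$, every $b\in E^+$ that lies below all $y_{nj}+t_{nj}u$ lies below $v$. We write (N) for $(\mathrm N_1)$.
\end{definition}

The next lemma imitates the fact that a product of two Hilbert--Schmidt operators is nuclear.

\begin{lemma}\label{lem:square}
$(\mathrm N_2)$ implies \textup{(N)}.
\end{lemma}
\begin{proof}
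Let $u$ and $y_{nj}$ be given. By $(\mathrm N_2)$ we obtain $t_{nj}$ and $v$, and we may assume $v\ge u$. Applying $(\mathrm N_2)$ again, with $v$ in the role of $u$, we obtain $s_{nj}$ and $v'$. After replacing these by $s_{nj}+1$ and $v'+v$ we have $s_{nj}\ge1$. Put $r_{nj}=\min(s_{nj},t_{nj})^2$, so that $\sum_jr_{nj}^{-1}<\infty$.

Fix $n$, drop it from the notation, and let $b=\inf_l(y_l+r_lu)$. For all $i$ and $j$ we have $s_jt_i\ge\min(r_i,r_j)$, whence
\[
y_j+s_j(y_i+t_iu)\ \ge\ y_i+y_j+\min(r_i,r_j)\,u\ \ge\ b.
\]
Taking the infimum over $i$ gives $y_j+s_jv\ge b$. Taking the infimum over $j$ then gives $v'\ge b$.
\end{proof}

Recall that $E$ has the \emph{$\sigma$-property} if each of its countable subsets lies in a principal ideal.

\begin{lemma}\label{lem:ND}\leavevmode
\begin{enumerate}
\item \eqref{D} implies \textup{(N)}.
\item \textup{(N)} implies \eqref{D} for those families $(y_{nk})$ that lie in a single principal ideal.
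\item If $E$ has the $\sigma$-property, then \textup{(N)} and \eqref{D} are both equivalent to the requirement that every sequence $y_k\downarrow0$ converges relatively uniformly to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{D} there are $k(n)$ and $v$ with $y_{n1}\wedge\dots\wedge y_{n,k(n)}\le v$ for all $n$. Take $t_{nj}=1$ for $j\le k(n)$ and $t_{nj}=2^j$ otherwise. The infima in \eqref{N} are then at most $v+u$.

(b) Let $y_{nk}\downarrow_k0$ and $y_{n1}\le c_nu$ with $c_n\in\R$. Apply (N) to the elements $2^ny_{nk}$. Choose $k(n)$ such that $t_{nk}\ge2^nc_n$ for $k>k(n)$. Then $2^ny_{nk}+t_{nk}u\ge2^ny_{n,k(n)}$ for all $k$. So $y_{n,k(n)}\le2^{-n}v$, and \ref{obs:facts}(a) applies.

(c) By (a) and (b), (N) and \eqref{D} are equivalent. Applied to $y_{nk}=ny_k$, \eqref{D} gives relative uniform convergence. Conversely, by the $\sigma$-property countably many relatively uniformly convergent sequences have a common regulator $v$, so we can arrange $y_{n,k(n)}\le2^{-n}v$.
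\end{proof}

Condition \eqref{D} itself implies the $\sigma$-property (take $y_{nk}=|w_n|/k$). So by (c) and \cite[Theorem 70.2]{LZ} it is equivalent to the diagonal property for order convergence. Condition (N) is strictly weaker.

\begin{example}\label{ex:kothe}\textbf{[(N) and nuclearity]}\\
Let $W_1\le W_2\le\cdots$ be strictly positive sequences and let $E$ be the ideal they generate in $\R^\N$. Then $E$ satisfies (N) if and only if
\begin{equation}\label{GP}
\text{for every $m$ there is an $n$ with }\sum_iW_m(i)/W_n(i)<\infty.
\end{equation}
This is the Grothendieck--Pietsch criterion \cite[\S6.1]{Pi}.

Assume \eqref{GP} and let $u$ and $y_{nj}$ be given. We may enlarge $u$ to a multiple of some $W_m$. Choose a strictly positive $v\in E$ with $\sum_iu(i)/v(i)<\infty$, and indices $j(n,i)$ with $y_{n,j(n,i)}(i)\le u(i)$. Put
\[
t_{nj}^{-1}=2^{-j}+\sum_{i:\,j(n,i)=j}u(i)/v(i).
\]
Then the infima in \eqref{N} are at most $u+v$.

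Conversely, apply (N) to $u=W_m$ and $y_{nj}=nW_n\1_{\N\setminus\{j\}}$. This yields
\[
\min\big(nW_n(i),\,t_{ni}W_m(i)\big)\le v(i)\qquad(n,i\in\N).
\]
Fix $n$ such that $v(i)<nW_n(i)$ for all $i$. Then $W_m(i)/W_n(i)\le n/t_{ni}$, and \eqref{GP} follows.

In particular, the space of sequences of polynomial growth satisfies (N), although it lacks the $\sigma$-property and therefore \eqref{D}. For $W_n(i)=(\log(i+2))^n$, (N) fails.
\end{example}

\section{Extensions of the simple functions}\label{sec:simple}

\textbf{\emph{In this section $E$ is a mediated Archimedean Riesz space, $\mu$, $S$ and $\varphi$ are as in \ref{obs:simple}, and $\mu$ is not purely atomic.}}

\begin{observation}\label{obs:CK}
Let $u>0$, $w\in B_u^+$ and $e=u+w$. The ideal $E_e$ is uniformly complete. Indeed, if $|x_{k+1}-x_k|\le2^{-k-1}e$, then by mediatedness some element lies between the increasing sequence $x_k-2^{-k}e$ and the decreasing sequence $x_k+2^{-k}e$. By Yosida's representation theorem \cite[\S45]{LZ} we may identify $E_e$ with $C(K)$ for a compact Hausdorff space $K$, with $e$ corresponding to $\1$. As $e\in B_u$, the set $\{u>0\}$ is dense in $K$. Consequently, for $y_j\in C(K)$,
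\begin{equation}\label{dense}
\inf_jy_j=0\quad\Longrightarrow\quad\bigcup_j\{y_j<u\}\text{ is dense in }K.
\end{equation}
Otherwise there would be a $\delta>0$ and a nonempty open set on which $y_j\ge u>\delta$ for all $j$, and the $y_j$ would have a lower bound $>0$.
\end{observation}

The first lemma leads from an integrable function to a set with infimum $0$.

\begin{lemma}\label{lem:upper}
Let $u>0$ and $w\in B_u^+$. Let $f\in S_V$ take its values in $[0,w]$, and suppose $\varphi_V(f)\le u$. Then there are $y_j\in[0,w]$ with $\inf_jy_j=0$ and measurable $g_j:X\to[0,\infty)$ with $\int g_j\D\mu\le2$ such that
\[
f(x)\le y_j+g_j(x)u\qquad(x\in X,\ j\in\N).
\]
\end{lemma}
\begin{proof}
Choose $\tau_k\in S$ with values in $[0,w]$ such that $\tau_k\ge f$ and $\varphi(\tau_k)\downarrow\varphi_V(f)$. Write $\tau_k$ as a finite sum $\sum_la_{kl}\1_{D_{kl}}$ with disjoint $D_{kl}\in\cI$ and $a_{kl}\in[0,w]$. For every $k$ and all rationals $r_l\ge0$ with $\sum_lr_l\mu(D_{kl})\le2$, form the pair
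\[
y=\bigvee_l(a_{kl}-r_lu)^+,\qquad g=\sum_lr_l\1_{D_{kl}}.
\]
There are countably many such pairs, and each satisfies $f(x)\le\tau_k(x)\le y+g(x)u$.

Let $K$ be as in \ref{obs:CK}. Since $(\varphi(\tau_k)-u)^+\downarrow0$, by \eqref{dense} the points $s$ with $\varphi(\tau_k)(s)<2u(s)$ for some $k$ are dense in $K$. For such $s$ and $k$ there is an admissible choice with $r_l\ge a_{kl}(s)/u(s)$ for all $l$, and then $y(s)=0$. So the elements $y$ have infimum $0$.
\end{proof}

The second lemma goes the other way. We need a function with a small integral all of whose majorants in $S_L$ are large. We obtain it from a max-stable process (see de Haan \cite{dH}) and a selection as in Vitali's covering lemma.

\begin{lemma}\label{lem:lower}
Let $A\in\cA$ contain no atom, $0<\mu(A)<\infty$. Let $u\in E^+$ and $y_j\in B_u$ with $\inf_jy_j=0$. Then there is an $f\in S_V^+$, vanishing off $A$ and with $\varphi_V(f)\le2u$, that has the following property. For every $\rho\in S_L$ with $\rho\ge f$ there are $t_j>0$ such that
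\[
\sum_jt_j^{-2}<\infty,\qquad\inf_j\,(y_j+t_ju)\le2u+2\varphi_L(\rho).
\]
\end{lemma}
\begin{proof}
The case $u=0$ is trivial, so let $u>0$. By rescaling $\mu$, $f$ and $\rho$ we may assume $\mu(A)=1$. Put $w=y_1$ and let $e$ and $K$ be as in \ref{obs:CK}.

\emph{Step 1: a partition of unity.} Put $U_j=\{y_j\wedge w<u\}$ and $U=\bigcup_jU_j$. By \eqref{dense}, $U$ is dense in $K$. It is locally compact and $\sigma$-compact, hence paracompact. So the cover $(U_j)$ has an open barycentric refinement $\cV$ \cite[5.1.12]{En}: for each $s\in U$, the union of the members of $\cV$ that contain $s$ lies in one $U_j$. Choose a locally finite partition of unity $(\psi_i)_{i\in\N}$ on $U$ such that each $\psi_i$ has compact support inside a member of $\cV$. Extended by zero, $\chi_k=\psi_1+\dots+\psi_k$ lies in $C(K)$, and $e-\chi_k\downarrow0$.

Every continuous $h:U\to[0,1]$ extends to an element of $C(K)$. Indeed, $h\chi_k\le h\chi_l+e-\chi_l$ in $C(K)$ for all $k$ and $l$. By mediatedness some element lies between these two sequences, and it equals $h$ on $U$.

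\emph{Step 2: the function $f$.} As $A$ is an atomless probability space, there are independent random variables $g_i:A\to(0,\infty)$ with $\mu\{g_i\le r\}=\exp(-r^{-2})$ for $r>0$. Put
\[
G(x,s)=\max_i\,g_i(x)\sqrt{\psi_i(s)}\qquad(x\in A,\ s\in U).
\]
For fixed $s$ we have $\mu\{G(\cdot,s)\le r\}=\prod_i\exp(-\psi_i(s)r^{-2})=\exp(-r^{-2})$, so
\begin{equation}\label{mean}
\int_AG(x,s)\D\mu(x)=\sqrt\pi<2.
\end{equation}
For $x\in A$, Step 1 gives an element $f(x)\in[0,w]$ with
\[
f(x)(s)=\min\big(w(s),\,u(s)G(x,s)\big)\qquad(s\in U).
\]
Put $f=0$ off $A$.

Fix $k$. Only finitely many $\psi_i$ do not vanish identically on the support of $\chi_k$. Split $A$ into measurable sets $D_0,\dots,D_N$ such that $\mu(D_0)\le1/k$ and the corresponding $g_i$ oscillate by at most $1/k$ on each of $D_1,\dots,D_N$. Then
\[
|f(x)-f(x')|\le\tfrac1ke+(e-\chi_k)\qquad(x,x'\in D_l,\ l\ge1),
\]
while $0\le f\le e$ on $D_0$. So there are $\sigma_k,\tau_k\in S$ with $\sigma_k\le f\le\tau_k$ and $\varphi(\tau_k-\sigma_k)\le\frac3ke+2(e-\chi_k)$. The right-hand side decreases to $0$. As $E$ is mediated, $f\in S_V$ and $\varphi_V(f)=\sup_k\varphi(\sigma_k)$. By \eqref{mean}, $\varphi(\sigma_k)\le2u$ on $U$, hence on $K$. Thus $\varphi_V(f)\le2u$.

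\emph{Step 3: an estimate for majorants.} Let $\rho\in S_L$, $\rho\ge f$. There are disjoint sets $C_1,\dots,C_M\subset A$ of positive measure, with total measure at least $\frac12$, on each of which $\rho$ is constant. Let $a_l$ be the value of $\rho\wedge w$ on $C_l$ and put $a=a_1\wedge\dots\wedge a_M$. Then $a\in C(K)^+$ and $a\le2\varphi_L(\rho)$.

Put $r_{li}=\sup_{x\in C_l}g_i(x)\in(0,\infty]$. By independence, $0<\mu(C_l)\le\exp(-\sum_ir_{li}^{-2})$. Hence the numbers $\beta_i=2^{-i}+\sum_lr_{li}^{-2}$ are summable. For $s\in U$ put
\[
I(s)=\{i:\psi_i(s)>0\},\qquad\beta(s)=\sum_{i\in I(s)}\beta_i>0.
\]
Suppose $a(s)<w(s)$, and choose $l$ with $a_l(s)=a(s)$. For $x\in C_l$ we have $f(x)\le a_l$, so $u(s)G(x,s)\le a(s)$. Taking the supremum over $x\in C_l$ we find $u(s)^2\psi_i(s)\le r_{li}^{-2}a(s)^2$ for all $i$. Summing over $i\in I(s)$ we obtain
\begin{equation}\label{est}
s\in U,\ a(s)<w(s)\quad\Longrightarrow\quad u(s)^2\le\beta(s)\,a(s)^2.
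\end{equation}

\emph{Step 4: the numbers $t_j$.} We choose $s_1,s_2,\ldots\in U$ inductively. Let $R_m$ be the set of all $s\in U$ for which $I(s)$ is disjoint from $I(s_1),\dots,I(s_{m-1})$. If $R_m$ is empty we stop. Otherwise we pick $s_m\in R_m$ with $2\beta(s_m)\ge\sup_{R_m}\beta$. The sets $I(s_m)$ are disjoint, so $\sum_m\beta(s_m)<\infty$. Choose $j(m)$ such that $U_{j(m)}$ includes every member of $\cV$ that contains $s_m$. Define
\[
t_j^{-2}=2^{1-j}+2\sum_{m:\,j(m)=j}\beta(s_m).
\]
Then $\sum_jt_j^{-2}<\infty$ and $t_1\le1$.

Let $s\in U$. If the process does not stop, then $\sup_{R_m}\beta\to0$. So in any case there is a last $m$ with $s\in R_m$. For this $m$ we have $\beta(s)\le2\beta(s_m)$, and $I(s)$ meets $I(s_m)$, so that $s\in U_{j(m)}$. Together with \eqref{est} this shows that for every $s\in U$,
\begin{equation}\label{alt}
w(s)\le a(s),\quad\text{or there is a $j$ with $s\in U_j$ and $t_ju(s)\le a(s)$.}
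\end{equation}

Finally, let $b\in E^+$ lie below all $y_j+t_ju$. Taking $j=1$ gives $b\le w+u$. Therefore $b\in C(K)$ and $b\le y_j\wedge w+(t_j+1)u$ for all $j$. In the first case of \eqref{alt}, $b(s)\le a(s)+u(s)$. In the second, $b(s)\le a(s)+2u(s)$. As $U$ is dense, $b\le a+2u\le2\varphi_L(\rho)+2u$.
\end{proof}

\begin{definition}
We call $f:X\to E^+$ \emph{confined} if there are a $u\in E^+$ and a partition $(A_n)$ such that $f(A_n)$ has an upper bound in $B_u$ whenever $\mu(A_n)>0$.
\end{definition}

\begin{theorem}\label{thm:main}
$S_{VL}=S_{LV}$ if and only if $E$ satisfies \textup{(N)} and every $f\in S_{VL}^+$ is confined.

In each of the following cases the second clause holds automatically, so that $S_{VL}=S_{LV}$ if and only if $E$ satisfies \textup{(N)}.
\begin{enumerate}
\item Every countable subset of $E$ lies in a principal band. (For instance, $E$ has a weak unit or the $\sigma$-property.)
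\item $E$ is an ideal in $L^0(\nu)$ for a $\sigma$-finite measure $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(I) Assume $S_{VL}=S_{LV}$. Every $f\in S_{VL}^+$ then has a majorant $\rho=\sum_na_n\1_{A_n}$ in $S_L$, where $(A_n)$ is a partition. As $\mu(A_n)a_n\le\varphi_L(\rho)$, the function $f$ is confined.

Let $u\in E^+$ and $y_{nj}\in B_u$ with $\inf_jy_{nj}=0$. Choose disjoint sets $A_n$ of finite positive measure that contain no atoms. Apply Lemma \ref{lem:lower} to $A_n$, $2^{-n}u$ and $(y_{nj})_j$ to obtain $f_n$. By \ref{obs:facts}(a), $\sum_n\varphi_V(f_n)$ exists. So the pointwise sum of the $f_n$ lies in $S_{VL}^+$, and has a majorant $\rho\in S_L$. Since $\rho\ge f_n$, there are $t_{nj}>0$ with $\sum_jt_{nj}^{-2}<\infty$ and
\[
\inf_j\,(y_{nj}+2^{-n}t_{nj}u)\le u+2\varphi_L(\rho)\qquad(n\in\N).
\]
This proves $(\mathrm N_2)$, and (N) follows by Lemma \ref{lem:square}.

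(II) Assume (N), and let $f\in S_{VL}^+$ be nonzero and confined, by means of $u$ and $(A_n)$. We construct a majorant in $S_L$. After enlarging $u$ and refining the partition we have $\varphi_{VL}(f)\le u$, $u>0$ and $f\1_{A_n}\in S_V$. For each $n$ with $\mu(A_n)>0$, Lemma \ref{lem:upper} applied to $f\1_{A_n}$ yields $y_{nj}$ and $g_{nj}$. From (N) we get $t_{nj}$ and $v$. On such an $A_n$ define
\[
h=1+\sum_jg_{nj}/t_{nj}.
\]
This function is integrable over $A_n$, hence finite almost everywhere. If $x\in A_n$ and $h(x)<\infty$, then
\[
f(x)\le y_{nj}+g_{nj}(x)u\le h(x)\,(y_{nj}+t_{nj}u)\qquad(j\in\N),
\]
so $f(x)\le h(x)v$.

Consequently $(A_n)$ has a refinement $(C_m)$ such that, for each $m$, either $\mu(C_m)=0$ or $f\le c_mv$ on $C_m$ for a constant $c_m$. Choose $\tau_{mk}\in S$, vanishing off $C_m$ and majorising $f\1_{C_m}$, such that
\[
d_{mk}:=\varphi(\tau_{mk})-\varphi_V(f\1_{C_m})\downarrow_k0.
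\]
If $\mu(C_m)=0$, then $d_{mk}=0$. Otherwise we may assume $\tau_{mk}\le c_mv$. So all $d_{mk}$ lie in $E_v$. By Lemma \ref{lem:ND}(b), $\sum_md_{m,k(m)}$ exists for suitable $k(m)$, and \ref{obs:glue} gives the majorant.

(III) Let $f\in S_{VL}^+$. Choose a partition $(A_n)$ with $f\1_{A_n}\in S_V$, and upper bounds $w_n\in E^+$ of $f(A_n)$. In case (a) all $w_n$ lie in one principal band, so $f$ is confined.

In case (b) put $u=\varphi_{VL}(f)$ and let $T$ be the band projection with kernel $B_u$. Fix $n$. Choose $\tau_k\in S$ with values in $[0,w_n]$ such that $\tau_k\ge f\1_{A_n}$ and $\varphi(\tau_k)\downarrow\varphi_V(f\1_{A_n})$. Then $T\varphi(\tau_k)\downarrow0$. Take a strictly positive measurable $\theta$ with $\int w_n\theta\D\nu<\infty$, and put $\alpha(a)=\int(Ta)\theta\D\nu$ for $a\in E_{w_n}$. Then $\int\alpha\circ\tau_k\D\mu=\alpha(\varphi(\tau_k))\to0$. Hence for almost every $x\in A_n$ we have $\alpha(f(x))=0$, so that $f(x)\le w_n-Tw_n\in B_u$. Thus $f$ is confined.
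\end{proof}

For spaces with the $\sigma$-property, a single integral decides the matter for all integrals on Riesz spaces of functions.

\begin{corollary}\label{cor:sigma}
Suppose $E$ has the $\sigma$-property. Then $S_{VL}=S_{LV}$ if and only if the extensions commute for all elementary integrals as in Theorem \textup{\ref{thm:general}(b)}.

Suppose $E$ carries a complete metrisable locally solid topology. Then $S_{VL}=S_{LV}$ if and only if $y_k\downarrow0$ implies $y_k\to0$. In particular, a mediated Banach lattice has $S_{VL}=S_{LV}$ if and only if its norm is $\sigma$-order continuous.
\end{corollary}
\begin{proof}
For the first part combine Theorem \ref{thm:main}, Lemma \ref{lem:ND}(c) and Theorem \ref{thm:general}(b). In the second part $E$ has the $\sigma$-property, because for any sequence $(w_n)$ the series $\sum_nc_n|w_n|$ converges for suitable $c_n>0$. A decreasing sequence $y_k\to0$ converges relatively uniformly, because $\sum_nny_{k(n)}$ converges for suitable $k(n)$. Conversely, relative uniform convergence implies topological convergence. So Lemma \ref{lem:ND}(c) applies.
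\end{proof}

Thus the extensions of $S$ commute for $E=L^p(\nu)$ with $0\le p<\infty$, and for the sequences of polynomial growth (Example \ref{ex:kothe}). They do not commute for $E=\ell^\infty$.

\begin{observation}\label{obs:scheme}
One would like to drop the second clause of Theorem \ref{thm:main} altogether. The following construction shows that this is impossible.

Let $E_0$ be a mediated Archimedean Riesz space satisfying \eqref{D}, and let $E=c_{00}[E_0]$. Each principal band of $E$ lies in a finite power of $E_0$. So $E$ is mediated (in a Riesz space it suffices to test order bounded $P$ and $Q$), and $E$ satisfies (N) by Lemma \ref{lem:ND}(a).

Suppose $g:[0,1)\to E_0^+$ lies in $S_V$ for Lebesgue measure and has integral $0$, but does not vanish almost everywhere. On $X=[1,\infty)$ define $f$ as follows: for $x\in[n,n+1)$, the $n$-th coordinate of $f(x)$ is $g(x-n)$ and the others are $0$. Then $f\in S_{VL}^+$, but $f$ is not confined. We obtain such $g$ by modifying \cite[Example 8.8]{RZ}.
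\end{observation}

\begin{example}\label{ex:corona}\textbf{[(N) holds, $S_{LV}\ne S_{VL}$]}\\
Let $E_0=\ell^\infty/c_0$. Its norm is $\sigma$-order continuous. Indeed, let $(a_k)$ be decreasing in $(\ell^\infty)^+$ with $\limsup_ia_k(i)>\delta>0$ for all $k$. Choose $i_1<i_2<\cdots$ with $a_k(i_k)>\delta$. Modulo $c_0$, the sequence $\delta\1_{\{i_1,i_2,\dots\}}$ is a nonzero lower bound of the $a_k$. Hence $E_0$ is mediated and satisfies \eqref{D}.

Enumerate the rationals in $[0,1)$ as $q_1,q_2,\dots$. For $x\in[0,1)$ choose $M_x\subset\N$ such that $\{q_i:i\in M_x\}$ forms a sequence strictly decreasing to $x$. Let $g(x)>0$ be the class of $\1_{M_x}$. Divide $[0,1)$ into the intervals $J=[\frac{l-1}k,\frac lk)$, and for $x\in J$ let $\tau_k(x)$ be the class of $\1_{\{i:\,q_i\in J\}}$. Then $0\le g\le\tau_k$ and $\varphi(\tau_k)=\frac1k\1$. So \ref{obs:scheme} applies.
\end{example}

Nor can one prove in ZFC that the second clause may be replaced by a condition on $E$ alone.

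\begin{example}\textbf{[The answer can depend on $\mu$]}\\
Assume the following.
\begin{enumerate}
\item Some $I\subset[0,1)$ of cardinality $\aleph_1$ is not Lebesgue null.
\item Any $\aleph_1$ elements of $\N^\N$ are eventually dominated by a single one.
\item $\R$ is not a union of $\aleph_1$ Lebesgue null sets.
\end{enumerate}
These statements hold after adding $\aleph_2$ random reals to a model of Martin's axiom with $2^{\aleph_0}=\aleph_2$; see \cite[Chapters 3 and 7]{BJ}.

The space $E_0=\R^I$ satisfies \eqref{D}: for $i\in I$ choose $k_i(n)$ with $y_{n,k_i(n)}(i)\le2^{-n}$, and let $k$ eventually dominate every $k_i$. Let $E$ be the Dedekind complete space $c_{00}[E_0]$. The function $g(x)=\1_{\{x\}\cap I}$ is as in \ref{obs:scheme}; use $\tau_k(x)=\1_{J\cap I}$ with $J$ as in Example \ref{ex:corona}. So $S_{VL}\ne S_{LV}$ for Lebesgue measure on $[1,\infty)$.

By (c) and translation, no set of positive measure is covered by $\aleph_1$ null sets. Declaring all unions of $\aleph_1$ null sets to be null therefore extends Lebesgue measure to a complete atomless measure $\mu'$. Its null sets are closed under unions of size $\aleph_1$. Let $f\in S_{VL}^+$ with respect to $\mu'$, and put $u=\varphi_{VL}(f)$. At each coordinate in $\N\times I$ where $u$ vanishes, $f$ vanishes almost everywhere. So outside a single null set $f$ takes its values in $B_u$. Projecting upper bounds onto $B_u$ shows that $f$ is confined. By Theorem \ref{thm:main}, $S_{VL}=S_{LV}$ for $\mu'$.
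\end{example}

\section{Comparison with the Bochner integral}\label{sec:bochner}

\textbf{\emph{In this section $E$ is a Fr\'echet lattice, with Riesz seminorms $p_1\le p_2\le\cdots$ defining its topology. It need not be mediated. Again $\mu$, $S$ and $\varphi$ are as in \ref{obs:simple}, and $\mu$ is not purely atomic.}}

Let $\fB$ be the space of functions $f$ that are almost everywhere limits of sequences in $S$ and satisfy $\int p_k(f)\D\mu<\infty$ for all $k$. The Bochner integral $\fb:\fB\to E$ is the continuous extension of $\varphi$. It is order preserving, and $p_k(\fb(f))\le\int p_k(f)\D\mu$.

We say that $E$ satisfies \eqref{L}, respectively \eqref{M}, if for every $k$ there are $l$ and $C$ such that for all finite families $a_1,\dots,a_m\in E^+$
\begin{gather}
\sum_ip_k(a_i)\le C\,p_l\Big(\sum_ia_i\Big),\tag{L}\label{L}\\
p_k\Big(\bigvee_ia_i\Big)\le C\max_ip_l(a_i).\tag{M}\label{M}
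\end{gather}
The next lemma belongs to the classical theory of nuclear lattices, which goes back to K\=omura and Koshi \cite{KK}. We include a proof.

\begin{lemma}\label{lem:nuclear}
$E$ is nuclear if and only if it satisfies \eqref{L} and \eqref{M}.
\end{lemma}
\begin{proof}
Let $E$ be nuclear and fix $k$. There are an $l$, linear functionals $\beta_j$ bounded by $p_l$, and $z_j\in E$ such that $C:=\sum_jp_k(z_j)<\infty$ and $a=\sum_j\beta_j(a)z_j$ with respect to $p_k$, for every $a\in E$. For $a_i\in E^+$ we have $\sum_i|\beta_j(a_i)|\le p_l(\sum_ia_i)$, which gives \eqref{L}. If $p_l(a_i)\le\delta$ for all $i$, then
\[
\bigvee_ia_i\le\delta\sum_{j\le N}|z_j|+\sum_i\Big|a_i-\sum_{j\le N}\beta_j(a_i)z_j\Big|.
\]
Applying $p_k$ and letting $N\to\infty$ gives \eqref{M}.

Conversely, note that $\sum_i|a_i|=\bigvee_\pm|\sum_i\pm a_i|$. So by \eqref{L} and \eqref{M}, for each $k$ there are $l$ and $C$ with $\sum_ip_k(a_i)\le C\max_\pm p_l(\sum_i\pm a_i)$ for all finite families in $E$. Hence every unconditionally convergent series converges absolutely. By Grothendieck's theorem \cite[4.2.5]{Pi}, a Fr\'echet space with this property is nuclear.
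\end{proof}

\begin{theorem}\label{thm:bochner}\leavevmode
\begin{enumerate}
\item $S_{LV}\subset\fB$ if and only if $E$ satisfies \eqref{L}. In that case the extensions of $S$ commute and $\varphi_{LV}=\fb$ on $S_{LV}$.
\item Every element of $\fB$ agrees almost everywhere with an element of $S_{LV}$ if and only if $E$ satisfies \eqref{M}.
\end{enumerate}
Consequently, $S_{VL}=S_{LV}=\fB$, the last equality up to null sets, if and only if $E$ is nuclear.
\end{theorem}
\begin{proof}
The last statement follows from (a), (b) and Lemma \ref{lem:nuclear}.

(a) Assume \eqref{L}. The increments of an increasing order bounded sequence form an absolutely convergent series. So $E$ is $\sigma$-Dedekind complete, and $y_n\downarrow0$ implies $y_n\to0$. By Corollary \ref{cor:sigma} the extensions commute. For $\rho\in S_L^+$, \eqref{L} gives
\[
\int p_k(\rho)\D\mu\le C\,p_l(\varphi_L(\rho)).
\]
Thus $S_L\subset\fB$, and $\varphi_L=\fb$ on $S_L$. Let $f\in S_{LV}$. By \ref{obs:facts}(a), $S_L$ is a Riesz space. So it contains sequences $\sigma_n\uparrow$ and $\tau_n\downarrow$ with $\sigma_n\le f\le\tau_n$ and $\varphi_L(\tau_n-\sigma_n)\downarrow0$. For each $k$ the functions $p_k(\tau_n-\sigma_n)$ decrease and their integrals tend to $0$. Hence $\sigma_n\to f$ almost everywhere, $f\in\fB$, and $\fb(f)=\lim_n\fb(\sigma_n)=\varphi_{LV}(f)$.

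Suppose \eqref{L} fails for $k$. For each $l$ there is a finite family in $E^+$ with $\sum_ip_k(a_i)=1$ and $p_l(\sum_ia_i)\le2^{-l}$. Concatenating these families we get $b_n\in E^+$ such that $\sum_nb_n$ converges while $\sum_np_k(b_n)=\infty$. If the $A_n$ are disjoint sets of finite positive measure, then $\sum_n\mu(A_n)^{-1}b_n\1_{A_n}$ lies in $S_L$ and not in $\fB$.

(b) Assume \eqref{M}. We first show that every nonempty totally bounded $T\subset E^+$ has a supremum, with
\begin{equation}\label{supT}
p_k(\sup T)\le C\sup p_l(T).
\end{equation}
Let $T_0\subset T$ be a finite $\delta$-net for $p_l$. For finite $T_1$ with $T_0\subset T_1\subset T$, \eqref{M} gives $p_k(\sup T_1-\sup T_0)\le C\delta$. So the finite suprema form a Cauchy net. Its limit is $\sup T$ and satisfies \eqref{supT}.

Let $f\in\fB$. By Egorov's theorem, after changing $f$ on a null set there is a partition $(X_n)$ such that on each $X_n$ the function $f$ is a uniform limit of simple functions. Fix $k$. By \eqref{supT} we can split each $X_n$ into finitely many measurable sets $A$, with points $x_A\in A$, such that $r_A=\sup_{x\in A}|f(x)-f(x_A)|$ satisfies
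\[
\mu(X_n)\,p_{k+n}(r_A)\le2^{-k-n}.
\]
Put $g=\sum_Af(x_A)\1_A$ and $r=\sum_Ar_A\1_A$. Then $r\in\fB$, $\int p_k(r)\D\mu\le2^{-k}$ and $|f-g|\le r$, so also $g\in\fB$. An element of $\fB$ that is constant on the members of a partition lies in $S_L$, and its two integrals agree (consider its positive and negative parts). So $\sigma_k=g-r$ and $\tau_k=g+r$ lie in $S_L$. They satisfy $\sigma_k\le f\le\tau_k$, and their integrals enclose $\fb(f)$ and converge to it. As $E^+$ is closed, $\sup_k\varphi_L(\sigma_k)=\fb(f)=\inf_k\varphi_L(\tau_k)$. Thus $f\in S_{LV}$.

Suppose \eqref{M} fails for $k$. Let $A$ be a set of finite positive measure that contains no atoms. Fix $l$, and choose $a_1,\dots,a_m\in E^+$ with $p_l(a_i)\le2^{-l}$ such that $a=\bigvee_ia_i$ has $p_k(a)=l$. Define $d_i\ge0$ by $d_1+\dots+d_i=a_1\vee\dots\vee a_i$. For nonempty $J\subset\{1,\dots,m\}$ the inequality $\sum_{i\in J}d_i\le\bigvee_{i\in J}a_i$ holds for real numbers, and therefore in $E$. By the Hahn--Banach theorem there is a positive functional $\alpha\le p_k$ with $\alpha(a)=l$. Split $A$ into sets $D_i$ of measure $\mu(A)\alpha(d_i)/l$, and put $f_l=\sum_ia_i\1_{D_i}$.

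Suppose $f_l\le b$ on a set $H\subset A$ of positive measure. With $J=\{i:D_i\cap H\ne\emptyset\}$ we get
\[
p_k(b)\ge\alpha(b)\ge\sum_{i\in J}\alpha(d_i)\ge l\,\mu(H)/\mu(A).
\]
The series $f=\sum_lf_l$ converges uniformly, so $f\in\fB$. By the last estimate, $f$ is not order bounded on any subset of $A$ of positive measure. Every element of $S_{LV}$, however, is order bounded on the members of some partition.
\end{proof}

\begin{observation}
For $E=\R$, all functions that vanish almost everywhere lie in $S_{LV}$ \cite[8.4]{RZ}, so we recover \eqref{classical}. Theorem \ref{thm:bochner} extends \eqref{classical}, up to null sets, to spaces such as $\R^\N$ and the rapidly decreasing sequences. It also shows that \eqref{classical} fails for every infinite dimensional Banach lattice.

For Banach lattices, part (a) is essentially contained in \cite[9.6, 9.7 and A.1]{RZ}. Note that $\sigma$-order continuity of the norm does not suffice for the inclusion $S_L\subset\fB$ stated in \cite[9.5]{RZ}, since $\ell^2$ does not satisfy \eqref{L}.
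\end{observation}

\section{Discussion}

We comment on the standing assumptions of \S\ref{sec:simple}.

\begin{observation}
If $\mu$ is purely atomic, then $S_{VL}=S_{LV}$ for every mediated Archimedean Riesz space. Indeed, on an atom, countably many simple functions are all constant outside one null set. So an element of $S_V$ is almost everywhere constant there. Each $f\in S_{VL}^+$ therefore admits a partition into sets on which it is constant and null sets on which it is order bounded. Now \ref{obs:glue} applies, with all terms of the sum equal to $0$.
\end{observation}

\begin{observation}
Requiring a mediated space to be a lattice costs little: a mediated, directed, separable normed space with closed cone is a Riesz space. To see this, let $Z$ be the set of upper bounds of $\{a,b\}$ and let $Q$ be a countable dense subset of $Z$. If $h\le Q-\{a,b\}$, then $Z-h\subset Z$. Hence $nh\le z-a$ for all $n\in\N$ and $z\in Z$, so that $h\le0$. Thus $\inf(Q-\{a,b\})=0$, and mediatedness provides $a\vee b$. For the remaining mediated spaces that are not lattices, Theorem \ref{thm:general}(a) applies, but we have no exact criterion for the simple functions alone.
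\end{observation}

\begin{observation}
Without mediatedness, (N) is no longer necessary. Let $E=c$, the space of convergent sequences. Taking $u=\1$ and $y_{nj}=n\1_{\{j,j+1,\dots\}}$ shows that (N) fails. Suprema in $c$ are taken coordinatewise. Hence, by dominated convergence, $S_V$ consists of the bounded functions with measurable coordinates that vanish off a set of finite measure. So $S_V$ is stable. Each $f\in S_{LV}$ has measurable coordinates and therefore admits a partition with $f\1_{A_n}\in S_V$. By \cite[5.5(c)]{RZ} this implies $f\in S_{VL}$.

Conversely, let $f\in S_{VL}^+$. As $c$ is separable, there is a $\rho\ge f$, constant on the members of a partition, such that $\|\rho-f\|$ is integrable. By dominated convergence the coordinatewise integral of $\rho-f$ lies in $c$. Then so does that of $\rho$, and $\rho\in S_L$. Again by \cite[5.5(c)]{RZ}, $f\in S_{LV}$. Thus $S_{VL}=S_{LV}$ for $E=c$, although the equality fails for its Dedekind completion $\ell^\infty$.
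\end{observation}

\end{document}
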